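\documentclass[a4paper,12pt,reqno,oneside]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\x{\times}
\def\but{\setminus}
\def\eps{\varepsilon}
\def\phi{\varphi}
\renewcommand{\:}{\colon}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\SL{\mathcal{S}}

\begin{document}

\title{Isotopy of links and the Goussarov--Habiro theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two links in the $3$-sphere have the same finite type invariants if and only if they are
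$C_n$-equivalent for every $n$. In fact, any relation generated by $C_n$-moves and other local moves
(link homotopy, for instance) is detected by its own finite type invariants with values in the groups $\Z/p$.

It follows that the two finite type approaches to Rolfsen's isotopy problem are equivalent.We also disprove the Kirk--Livingston conjecture.
\end{abstract}

\maketitle

\section{Introduction} \label{intro}

By a {\it link} we mean a PL embedding $S^1\x\{1,\dots,m\}\to S^3$, considered up to ambient isotopy.
Thus its components are numbered and oriented.
Two links are {\it isotopic} if they are joined by a continuous family of topological embeddings, possibly wild.
They are {\it PL isotopic} if one is obtained from the other by tying and untying local knots.

D. Rolfsen asked in 1974 whether isotopic links must be PL isotopic \cite{Ro2}.
One approach to this question uses finite type invariants, which come in two kinds.
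A link invariant $v$ with values in an abelian group extends to singular links by taking the alternating sum
over all resolutions of the double points.
It is of {\it type $n$} if the extension vanishes on all singular links with $n+1$ double points.
It is of {\it colored type $n$}, a notion due to Kirk and Livingston \cite{KL}, if the extension vanishes
whenever these $n+1$ double points are all self-intersections of components.

S. Melikhov proved that if an invariant of either kind is unchanged by local knots, then it extends to wild links
and is unchanged by isotopy \cite{M03}, \cite[Corollary 1.2]{M24}.
Cochran's derived invariants are examples, and he used them to construct a wild link that is isotopic to
no PL link \cite{M20}.
So Rolfsen's question has an affirmative answer if invariants of either kind separate PL isotopy classes.
This makes it natural to ask what exactly finite type invariants know about a link.

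For knots the answer is given in terms of the {\it $C_n$-moves}, a sequence of local moves which starts with
the crossing change and the $\Delta$-move (see \S\ref{polynomiality}).

\begin{theorem*}[Goussarov \cite{Go}, Habiro \cite{Ha}]
Two knots have the same invariants of type $n$ if and only if they are $C_{n+1}$-equivalent.
\end{theorem*}

This fails for links.
The Borromean rings and the unlink have the same invariants of type $2$, but are not $C_3$-equivalent
\cite[Proposition 7.4]{Ha}.
For string links it is known that invariants of sufficiently high type determine the $C_n$-equivalence class.
This was proved by G. Massuyeau in the setting of homology cylinders \cite{Ma}, and a proof for string links
is given in \cite{M24}.
The difficulty is in closing up a string link.
Its invariants then acquire indeterminacies, like Milnor's $\bar\mu$-invariants, and cease to be defined
on all links.

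\begin{maintheorem} \label{th1}
Two links have the same finite type invariants if and only if they are $C_n$-equivalent for every $n$.
\end{maintheorem}

This proves Conjecture (HM) of \cite{M24}, which is traced there to a problem of Habegger and Meilhan
\cite[Problem 5.4]{HM}; see Remark \ref{hm}.

Theorem \ref{th1} comes from a more precise result.
A {\it tangle} is a union of disjoint proper oriented arcs in a $3$-ball, each having a {\it color}
in $\{1,\dots,m\}$.
We give the $i$th component of a link the color $i$.
A {\it local move} is a pair of tangles in the same ball whose arcs have the same endpoints, orientations and colors.
It is applied to a link by replacing a copy of one tangle with a copy of the other.

\begin{maintheorem} \label{th2}
Let $E$ be the equivalence relation on $m$-component links generated by all $C_n$-moves, for some $n$,
together with an arbitrary set of further local moves.
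If $L$ and $L'$ are not $E$-equivalent, then for some prime $p$ they are separated by a finite type invariant
with values in $\Z/p$ which is constant on $E$-equivalence classes.
\end{maintheorem}

Theorems \ref{th1} and \ref{th2} are proved in \S\ref{separation}.
In particular, finite type invariants of links determine all $\bar\mu$-invariants,%
\footnote{Those of length at most $n$ are invariants of $C_n$-equivalence \cite[Theorem 7.2]{Ha}.}
and finite type link homotopy invariants classify links up to link homotopy (Corollary \ref{homotopy}).
By contrast, Mellor and Thurston showed that for links with at most five components every $\Q$-valued finite type
link homotopy invariant is a polynomial in the linking numbers \cite{MT} (see also \cite{Lin}).

A simple example shows how torsion helps.
The triple linking number $\mu_{123}$ is defined only modulo the linking numbers $l_{12}$, $l_{13}$, $l_{23}$.
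But
\[(1+l_{12})(1+l_{13})(1+l_{23})\,\mu_{123}\bmod 2\]
is defined for all $3$-component links.
It is of type $5$, and it separates the Borromean rings from the unlink.
In Theorem \ref{th2} every prime is needed, and the type of the invariant cannot be bounded in terms of $m$ and $n$
(Example \ref{sharp}).

Let us return to isotopy.
Given a link $L$ and an $m$-tuple of knots $J=(J_1,\dots,J_m)$, we write $L\#J$ for the link obtained by
tying $J_i$ in the $i$th component of $L$, for each $i$.

\begin{maintheorem} \label{th3}
Let $L$ and $L'$ be $m$-component links, and let $K$ and $K'$ be their $m$-tuples of components.
The following are equivalent:
\begin{enumerate}
\item $L$ and $L'$ have the same finite type invariants of PL isotopy;
\item $L$ and $L'$ have the same colored finite type invariants of PL isotopy;
\item for every $n$, the links $L$ and $L'$ are related by $C_n$-moves and PL isotopy;
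\item for every $n$, the links $L\#K'$ and $L'\#K$ are $C_n$-equivalent.
\end{enumerate}
\end{maintheorem}

The implication (1)$\Rightarrow$(2) was raised as a question in \cite{M03} and stated as a conjecture in \cite{M24}.
It shows that the two conjectures mentioned in \cite[\S1]{M20} as sufficient for Rolfsen's problem are equivalent.
Theorem \ref{th3} also answers the following question of \cite{M24}, where the analogues for string links and
for $\Q$-valued invariants are proved.

\begin{corollary*}
Finite type invariants separate links if and only if they separate knots and, in addition, finite type invariants
of PL isotopy separate PL isotopy classes of links.
\end{corollary*}

We do not settle Rolfsen's problem.
By Melikhov's theorem, isotopic links satisfy condition (1), and hence all of (1)--(4).
It remains unknown whether these conditions imply PL isotopy.

Kirk and Livingston found that for $2$-component links with a fixed linking number there is essentially one
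invariant of colored type $1$.
They conjectured that for linking number $0$ there are infinitely many linearly independent $\Z$-valued invariants
of colored type $2$ (see \cite[p.\ 1333]{KL} and \cite[\S1]{M24}).
Since $2$-component links with linking number $0$ form one link homotopy class \cite{Mi}, the following result
shows that this conjecture is false.

\begin{maintheorem} \label{th4}
For each $n$, the $\Z$-valued colored type $n$ invariants of links in any given link homotopy class form
a finitely generated group.
\end{maintheorem}

Theorems \ref{th3} and \ref{th4} and the corollary are proved in \S\ref{colors}.

The proof of Theorem \ref{th2} builds on two known ideas.
Following Habiro and Massuyeau, we compare the Vassiliev filtration of string links with the powers of
the augmentation ideal of a nilpotent group (\S\ref{polynomiality}).
Following Habegger, Lin and Meilhan, we describe links as double cosets in this group (\S\ref{closure}).
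The new step is to give up evaluating invariants modulo their indeterminacy.
Instead, we separate the double cosets in a finite $p$-group, on which {\it every} function with values in $\Z/p$
turns out to be of finite type.

\section{Polynomiality} \label{polynomiality}

A {\it $C_k$-tree} for a link $L$ is a simple strict tree clasper of degree $k$ in the sense of \cite{Ha}.
It is a thickened unitrivalent tree with $k+1$ leaves.
Each leaf is a small disk meeting $L$ transversely in one point, and the tree is otherwise disjoint from $L$.
Surgery along a $C_k$-tree $T$ turns $L$ into a link $L^T$ and is called a {\it $C_k$-move}.
It is a local move, supported in a regular neighborhood of $T$.
The equivalence relation generated by $C_k$-moves is {\it $C_k$-equivalence}.

We need the following results of Habiro.
In (H1)--(H3), $L$ may be any proper $1$-submanifold of a compact oriented $3$-manifold.

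\begin{enumerate}
\item[(H1)] $C_{k+1}$-equivalence implies $C_k$-equivalence, and it preserves invariants of type $k$
\cite[Proposition 3.7 and \S6]{Ha}.

\item[(H2)] Let us remove from all leaves of $T$ but one a smaller disk around the point of $L$, and let $U$ be
a thin regular neighborhood of what remains of $T$.
Then $L^T$ is obtained from $L$ by replacing the arc $L\cap U$ with another arc in $U$.
If some leaf of a tree clasper is a disk disjoint from the link, then surgery along this clasper does not change
the link \cite[Propositions 3.3, 3.4]{Ha}.

\item[(H3)] Let $T_1$ and $T_2$ be disjoint trees of degrees $k_1$ and $k_2$.
Passing an edge of $T_1$ through $L$ preserves the $C_{k_1+1}$-equivalence class of $L^{T_1}$.
Sliding a leaf of $T_1$ past a leaf of $T_2$, or passing an edge of $T_1$ through an edge of $T_2$, preserves
the $C_{k_1+k_2}$-equivalence class of $L^{T_1\cup T_2}$ \cite[Propositions 4.4--4.6]{Ha}.

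\item[(H4)] String links in $D^2\x[0,1]$ with a given number of strands form, modulo $C_n$-equivalence,
a finitely generated nilpotent group.
For one strand this group is abelian \cite[Theorem 5.4]{Ha}.
\end{enumerate}

Let $\SL$ be the monoid of string links with $2m$ strands in $D^2\x[0,1]$.
The product $\sigma\tau$ is obtained by placing $\sigma$ on top of $\tau$.
The strands with numbers $2i-1$ and $2i$ have the color $i$ and are oriented upwards and downwards, respectively.

The following lemma is essentially known (compare \cite[\S6]{Ha}, \cite{Ma} and \cite{M24}).
We prove it in the form that we need.

\begin{lemma} \label{augmentation}
Let $G=\SL/C_n$ and let $I$ be the augmentation ideal of the group ring $\Z G$.
If a singular string link has at least $rn$ double points, then the alternating sum of its resolutions lies in $I^r$.
\end{lemma}

\begin{proof}
Given a $\sigma\in\SL$ and disjoint trees $T_1,\dots,T_s$ for $\sigma$, let
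\[[\sigma;T_1,\dots,T_s]=\sum_{J\subset\{1,\dots,s\}}(-1)^{s-|J|}\,\sigma^{T_J}\in\Z G,
\qquad\text{where }T_J=\bigcup_{j\in J}T_j.\]
We call this a {\it scheme} of {\it size} $s$.
Its {\it degree} $d$ is the sum of the degrees of the $T_j$.
A singular string link with $d$ double points yields, up to sign, a scheme consisting of $d$ trees of degree $1$.
So it suffices to show that every scheme of degree $d\ge rn$ lies in $I^r$.

If some $T_j$ has degree at least $n$, the scheme is zero by (H1).
In particular, it is zero if $d\ge sn$.
Hence we may assume that $s>r$, and we may argue by induction on $s$ and, for a fixed $s$, by downward induction on $d$.

Let us check that the moves in (H3) do not change the scheme modulo $I^r$.
Let $U$ be a regular neighborhood of the union of the trees involved in the move with a small ball in which
the move takes place.
We apply (H3) within $U$, which is disjoint from the other trees.

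Suppose that an edge of $T_1$ passes through $\sigma$.
The results of the old and the new surgeries are related by a sequence of $C_{k_1+1}$-moves in $U$.
So the two schemes differ by a sum of terms $\pm[\sigma';T,T_2,\dots,T_s]$, where $T\subset U$ has degree $k_1+1$.
These have size $s$ and degree $d+1$, so they lie in $I^r$.

Suppose that the move involves $T_1$ and $T_2$.
It does not affect the surgery along either of them alone.
The result of the surgery along both changes by a sequence of $C_{k_1+k_2}$-moves in $U$.
So the two schemes differ by a sum of terms $\pm[\sigma';T,T_3,\dots,T_s]$, where $T\subset U$ has degree $k_1+k_2$.
These have size $s-1$ and degree $d$, so they also lie in $I^r$.

Now let us write $\sigma=\sigma\cdot1\cdots1$, where the $s$ trivial factors occupy $s$ horizontal slabs.
We move each $T_j$ into the $j$th slab, one tree at a time.
First we apply to $T_j$ alone an ambient isotopy that preserves $\sigma$ and brings the leaves of $T_j$ to
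the middle of the slab.
Then we apply to $T_j$ alone a vertical compression that fixes its leaves and takes it into the slab.
The leaves may be assumed small and the edges thin, so by general position this motion consists of isotopies and
moves from (H3).
The final scheme equals $\sigma(g_1-1)\cdots(g_s-1)$ for some $g_j\in G$, and so lies in $I^s\subset I^r$.
\end{proof}

\begin{corollary} \label{p-group}
Let $\phi\:\SL/C_n\to P$ be a homomorphism to a finite $p$-group.
For every function $f\:P\to\Z/p$, the string link invariant $f\circ\phi$ is of type $n|P|-1$.
\end{corollary}

\begin{proof}
The augmentation ideal of $\F_pP$ is nilpotent, and its dimension is $|P|-1$.
So its $|P|$th power is zero.
Now extend $f$ linearly to $\F_pP$ and apply Lemma \ref{augmentation} with $r=|P|$.
\end{proof}

\section{Closure} \label{closure}

Let us write $S^3=B_+\cup(S^2\x[0,1])\cup B_-$, where $B_\pm$ are balls, and regard $D^2$ as a subset of $S^2$.
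Let $u_+\subset B_+$ and $u_-\subset B_-$ be the standard trivial tangles with $m$ arcs, whose $i$th arcs join
the adjacent endpoints of the strands with numbers $2i-1$ and $2i$ and are colored and oriented accordingly.
The {\it closure} of a $\sigma\in\SL$ is the $m$-component link $\bar\sigma=u_+\sigma u_-$.
By shrinking the collar $S^2\x[0,1]$, we regard $u_+\sigma$ as a tangle in $B_+$ and $\sigma u_-$ as a tangle in $B_-$.

Let $E$ be as in Theorem \ref{th2}.
The same moves, along with isotopy fixing the boundary, generate an equivalence relation on tangles.
We denote it again by $E$; it is compatible with gluing of tangles.
Thus $G:=\SL/E$ is a quotient of $\SL/C_n$, and by (H4) it is a finitely generated nilpotent group.
It acts on the right on the $E$-classes of tangles in $B_+$ with the same endpoints as $u_+$, and similarly on the left
for $B_-$.
Let $A$ and $B$ be the stabilizers of $u_+$ and $u_-$:
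\[A=\{[\alpha]\in G\mid u_+\alpha\sim_E u_+\},\qquad B=\{[\beta]\in G\mid \beta u_-\sim_E u_-\}.\]

The next theorem is a version of the classification scheme of Habegger and Lin \cite{HL}, which was applied to
$C_n$-equivalence by Habegger and Meilhan \cite{HM}.

\begin{theorem} \label{cosets}
(a) Every link is the closure of a string link, and every singular link is the closure of a singular string link.

(b) The links $\bar\sigma$ and $\bar\tau$ are $E$-equivalent if and only if $A[\sigma]B=A[\tau]B$.
\end{theorem}

\begin{proof}[Proof. (a)]
An {\it upper base} of a link $L$ is an orientation preserving embedding $b_+\:B_+\to S^3$ such that
$b_+^{-1}(L)=u_+$, with matching colors and orientations.
A {\it lower base} $b_-\:B_-\to S^3$ is defined similarly.
If a tree in $S^3$ meets $L$ only in its ends, one on each component, then its regular neighborhood is the image of
a base of either kind.
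Conversely, every base can be shrunk into a thin neighborhood of such a tree by an ambient isotopy that
preserves $L$ and is supported near the image of the base.
It follows that

\smallskip
$(*)$ given finitely many disjoint balls, each meeting $L$ in a tangle, there exist disjoint upper and lower bases
that miss these balls.
\smallskip

Let $(b_+,b_-)$ be a pair of disjoint bases.
By the disk theorem, there is an orientation preserving homeomorphism $h$ of $S^3$ such that $hb_+$ and $hb_-$ are
the inclusions.
Then $h(L)$ meets $S^2\x[0,1]$ in $2m$ arcs.
The colors and orientations force each of them to have the same endpoints as a strand of the trivial string link.
By general position we may choose $h$ so that these arcs lie in $D^2\x[0,1]$.
Then $h(L)=\bar\sigma$ for some $\sigma\in\SL$.

If the bases miss some given balls, as in $(*)$, we can also arrange that $h$ takes these balls into $D^2\x[0,1]$.
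Using small balls around the double points, we get the assertion on singular links.
\end{proof}

\begin{proof}[(b)]
If $[\tau]=[\alpha\sigma\beta]$, where $[\alpha]\in A$ and $[\beta]\in B$, then
$u_+\tau u_-\sim_E u_+\alpha\sigma\beta u_-\sim_E u_+\sigma u_-$.

For the converse, we first show that the double coset of the string link constructed in (a) depends only on $L$.
Let $\sigma$ and $\sigma'$ arise from pairs of bases $(b_+,b_-)$ and $(b'_+,b'_-)$ by means of homeomorphisms
$h$ and $h'$.

Suppose that $b_+=b'_+$.
Then $h'h^{-1}$ is the identity on $B_+$.
So it restricts to a homeomorphism of the complementary ball that fixes the boundary and takes $\sigma u_-$
onto $\sigma'u_-$.
By the Alexander trick these two tangles are isotopic, whence $[\sigma]^{-1}[\sigma']\in B$.
Similarly, if $b_-=b'_-$, then $[\sigma'][\sigma]^{-1}\in A$.
Thus the double coset does not change when one base of a pair is replaced and the other one is kept.

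In general, by shrinking and perturbing $b_-$ and $b'_-$ we may assume that they are disjoint from each other.
By $(*)$ there is an upper base $c$ disjoint from both.
The sequence of pairs
\[(b_+,b_-),\quad(c,b_-),\quad(c,b'_-),\quad(b'_+,b'_-)\]
shows that $A[\sigma]B=A[\sigma']B$.

It remains to consider links $L$ and $L'$ related by one of the moves generating $E$, performed in a ball $D$.
By $(*)$ they have a common pair of bases outside $D$.
Choosing $h$ so that $h(D)\subset D^2\x[0,1]$, we obtain two string links related by the same move.
They represent the same element of $G$.
\end{proof}

\section{Separation} \label{separation}

We use the following result.

\begin{theorem*}[Lennox--Wilson \cite{LW}]
Let $H$ and $K$ be subgroups of a polycyclic group $G$, and let $g\in G\but HK$.
Then there is a homomorphism $\psi$ of $G$ onto a finite group such that $\psi(g)\notin\psi(H)\psi(K)$.
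\end{theorem*}

\begin{lemma} \label{sylow}
Let $A$ and $B$ be subgroups of a finitely generated nilpotent group $G$, and let $g,g'\in G$ be such that
$g'\notin AgB$.
Then there exist a prime $p$ and a homomorphism $\phi$ of $G$ onto a finite $p$-group such that
$\phi(g')\notin\phi(A)\phi(g)\phi(B)$.
\end{lemma}

\begin{proof}
The group $G$ is polycyclic, and $g'g^{-1}\notin A\cdot gBg^{-1}$.
So there is a homomorphism $\psi$ of $G$ onto a finite group $Q$ such that $\psi(g')\notin\psi(A)\psi(g)\psi(B)$.
Being nilpotent, $Q$ is the direct product of its Sylow subgroups $Q_p$.
As their orders are coprime, every subgroup of $Q$ is the product of its projections to the $Q_p$.
Therefore the double coset $\psi(A)\psi(g)\psi(B)$ is also the product of its projections.
Hence for some $p$ the projection of $\psi(g')$ to $Q_p$ lies outside the projection of this double coset.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
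Let $G$, $A$ and $B$ be as in \S\ref{closure}.
Let $L=\bar\sigma$ and $L'=\bar\sigma'$.
By Theorem \ref{cosets}(b), $[\sigma']\notin A[\sigma]B$.
Let $\phi\:G\to P$ be given by Lemma \ref{sylow}, and let $f\:P\to\Z/p$ be the indicator function of
$\phi(A)\phi([\sigma])\phi(B)$.
We set
\[v(\bar\tau)=f\big(\phi([\tau])\big)\qquad\text{for }\tau\in\SL.\]
The right hand side depends only on $A[\tau]B$.
So by Theorem \ref{cosets}, $v$ is a well-defined invariant of all $m$-component links, and it is constant on
$E$-equivalence classes.
We have $v(L)=1$ and $v(L')=0$.

Finally, every singular link is the closure of a singular string link with the same number of double points.
Since $G$ is a quotient of $\SL/C_n$, Corollary \ref{p-group} shows that $v$ is of type $n|P|-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
The ``if'' part is (H1).
The ``only if'' part is Theorem \ref{th2} with no further moves.
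\end{proof}

\begin{remark} \label{hm}
Conjecture (HM) of \cite{M24} concerns links $L$ and $L'$ with the same finite type invariants.
It says that for each $n$ they are joined by a chain of links in which any two neighbors are the usual closures of
$m$-strand string links with the same type $n$ invariants.
By Theorem \ref{th1}, $L$ and $L'$ are joined by a chain of $C_{n+1}$-moves.
Removing a base disjoint from the ball of a move, we see that the move is induced by a $C_{n+1}$-move of
$m$-strand string links.
So the conjecture follows from (H1).
\end{remark}

\begin{example} \label{sharp}
Let $A_{ij}$ be the standard generators of the pure braid group on three strands.
Let $a=A_{12}$ and $c=[A_{13},A_{23}]$, and let $L_{l,k}$ be the usual closure of $a^lc^k$.
By Milnor's classification \cite{Mi}, $L_{l,k}$ and $L_{l,k'}$ are link homotopic if and only if $k\equiv k'\pmod l$.
Let $p$ be a prime, and let $v$ be a link homotopy invariant of type $d$ that separates $L_{p,0}$ from $L_{p,1}$.
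We claim that its group of values has $p$-torsion and that $d\ge p$.

Let $u(l,k)=v(L_{l,k})$.
Each of $a-1$ and $c-1$ is a linear combination of singular braids with one double point.
So all finite differences of $u$ of total order $d+1$ vanish.
In particular, the values of $u$ generate a finitely generated group $V$.
If $V$ has no $p$-torsion, then its elements are separated by homomorphisms to the groups $\Z/q$, where $q$ is
a prime power coprime to $p$.
In any case they are separated by such homomorphisms with $q$ an arbitrary prime power.
So it suffices to show that if $u$ takes values in $\Z/q$ and $u(p,0)\ne u(p,1)$, then $p$ divides $q$ and $d\ge p$.

A function $\Z\to\Z/q$ whose differences of some order vanish is periodic, with period a power of $q$.
The function $u(l,\cdot)$ also has period $l$.
Hence it is constant whenever $l$ is coprime to $q$.
Therefore $p$ divides $q$, and $w(l):=u(l,1)-u(l,0)$ vanishes for $l=1,\dots,p-1$.
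The difference of order $d$ of $w$ vanishes as well.
So if $d\le p-1$, then $w$ is identically zero, which contradicts $w(p)\ne0$.
\end{example}

\section{Colors} \label{colors}

A crossing change in a link or a tangle is called {\it monochromatic} if the two strands have the same color.
For links, such crossing changes generate link homotopy.

The following lemma is close to a result of Fleming and Yasuhara on self $C_k$-equivalence \cite{FY}.
The last step of its proof is Ohyama's argument \cite{Oh}.

\begin{lemma} \label{pigeonhole}
(a) If $N\ge m$, then every $C_N$-move of an $m$-component link, or of a string link in $\SL$, can be realized by
monochromatic crossing changes.

(b) If $N\ge m(n+1)$, then $C_N$-moves preserve all colored type $n$ invariants of $m$-component links.
This includes invariants defined on a single link homotopy class.
\end{lemma}

\begin{proof}
Let $T$ be a $C_N$-tree for $L$, where $N\ge m(n+1)$.
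It has $N+1$ leaves, so some $n+2$ of them, say $D_0,\dots,D_{n+1}$, meet strands of the same color.
Let $U$ be as in (H2), with $D_0$ the leaf that is left intact.
Then $L^T$ is obtained from $L$ by replacing the arc $L\cap U$ with an arc $\alpha\subset U$ of the same color.

For $j=1,\dots,n+1$ the rim of $D_j$ forms a handle of $U$.
Let $R_j$ be the operation of pushing the strand that meets $D_j$ out of $D_j$, across this handle.
The $R_j$ are supported in disjoint small balls.
Applied to $L$, they are isotopies.
Applied to $L^T$, each $R_j$ is a sequence of crossing changes between the strand and $\alpha$, and these are
monochromatic.

For $J\subset\{1,\dots,n+1\}$ let $L_J$ be obtained from $L^T$ by applying the $R_j$ for all $j\in J$.
If $J$ is nonempty, $L_J$ is the result of surgery on a copy of $L$ along a clasper with a leaf disjoint from
that copy.
Hence $L_J=L$ by (H2).
For $n=0$ this proves (a), and the argument is the same for string links.

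In general we get $L^T-L=\sum_J(-1)^{|J|}L_J$.
Let us expand the difference made by each $R_j$ as a telescoping sum of single crossing changes.
Then the right hand side becomes a linear combination of singular links with $n+1$ double points, all of them
self-intersections.
All their resolutions are link homotopic to $L$.
This proves (b).
\end{proof}

\begin{corollary} \label{homotopy}
Two links are link homotopic if and only if they have the same finite type link homotopy invariants with values
in the groups $\Z/p$.
\end{corollary}

\begin{proof}
By Lemma \ref{pigeonhole}(a), link homotopy is generated by $C_m$-moves and monochromatic crossing changes.
So Theorem \ref{th2} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
(1)$\Rightarrow$(3). Tying a local knot is a local move, so this is a case of Theorem \ref{th2}.

(3)$\Rightarrow$(4). The passage to $L\#K'$ and $L'\#K$ is as in \cite{M24}.
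Let us fix $n$ and write $\sim$ for $C_n$-equivalence.
The operation $L\#J$ respects $\sim$ in both arguments, since local knots can be tied away from the trees.
So the condition ``$L\#J\sim L'\#J'$ for some $J$ and $J'$'' defines an equivalence relation.
It contains $C_n$-equivalence and PL isotopy, so it holds for our $L$ and $L'$.

By (H2), a $C_n$-move of a link induces on each component either a $C_n$-move or no change.
By (H4), the $m$-tuples of knots modulo $\sim$ form an abelian group.
In this group we thus have $K+J=K'+J'$.
Let $X$ be an $m$-tuple of knots representing $K'-J=K-J'$.
Then
\[L\#K'\sim L\#J\#X\sim L'\#J'\#X\sim L'\#K.\]

(4)$\Rightarrow$(2). Let $v$ be a colored finite type invariant of PL isotopy.
By Lemma \ref{pigeonhole}(b), $v(L)=v(L\#K')=v(L'\#K)=v(L')$.

(2)$\Rightarrow$(1). Every invariant of type $n$ is of colored type $n$.
\end{proof}

\begin{proof}[Proof of the corollary to Theorem \ref{th3}]
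Suppose that finite type invariants separate links.
Then they separate knots.
If $L$ and $L'$ satisfy (1), then by (4) and (H1) the links $L\#K'$ and $L'\#K$ have the same finite type invariants.
So these two links coincide, and $L$ is PL isotopic to $L'$.

Conversely, suppose that the two separation properties hold, and let $L$ and $L'$ have the same finite type invariants.
Then they are PL isotopic.
A finite type invariant of a component is a finite type invariant of the link, so they also have the same components.
By a theorem of Rolfsen \cite{Ro1}, PL isotopic links in $S^3$ whose corresponding components are ambient isotopic
are themselves ambient isotopic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
Let $N=m(n+1)$ and $G=\SL/C_N$.
Let us call two elements of $\SL$ {\it homotopic} if they are related by monochromatic crossing changes.
By Lemma \ref{pigeonhole}(a), the monoid of homotopy classes is a quotient of $G$.
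Let $H$ be the kernel of this quotient map.
It is a subgroup of a finitely generated nilpotent group, so it is finitely generated.

Let us fix a $\sigma_0\in\SL$ whose closure lies in the given link homotopy class.
Every link in this class is the closure of a string link homotopic to $\sigma_0$.
Indeed, a crossing change of a link $\bar\sigma$ takes place near an arc with endpoints on $\bar\sigma$.
The complement of $D^2\x[0,1]$ is a ball meeting $\bar\sigma$ in a trivial tangle, so it can be shrunk to
a neighborhood of a tree.
Hence the arc can be pushed into $D^2\x[0,1]$ by an isotopy preserving $\bar\sigma$, and the crossing change
becomes one of $\sigma$.
The claim follows by induction on the number of crossing changes.

Now let $v$ be a $\Z$-valued colored type $n$ invariant of links in the given class.
By Lemma \ref{pigeonhole}(b), the formula $f_v([\tau])=v(\overline{\sigma_0\tau})$ defines a function on $H$.
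By the previous paragraph and the same lemma, $f_v$ determines $v$.
Let us extend $f_v$ linearly to $\Z H$, and let $I_H$ be the augmentation ideal.

If $[\tau]\in H$, then $\tau-1$ is a linear combination of singular string links with one monochromatic double point.
Therefore $f_v$ vanishes on every product $([\tau_0]-1)\cdots([\tau_n]-1)$, where the $[\tau_i]$ lie in $H$.
These products span $I_H^{n+1}$.
So $v\mapsto f_v$ embeds the group of invariants in $\operatorname{Hom}(\Z H/I_H^{n+1},\,\Z)$.
Each $I_H^j/I_H^{j+1}$ is a quotient of the $j$th tensor power of $H/[H,H]$.
Hence $\Z H/I_H^{n+1}$ is a finitely generated abelian group, and so is the group of invariants.
\end{proof}

\end{document}
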